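\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Mean field games with aggregation and density constraints in dimension $d\ge2$: compact support, saturation and smoothness of the free boundary}
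\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first order variational mean field games in $\R^d$, $d\ge2$, with attractive interactions and an upper bound on the density. Cesaroni and Cirant asked whether the minimizing brake orbits and heteroclinic connections of this model are characteristic functions of moving compact sets, and gave a partial answer in dimension one. For a class of kernels containing the Newtonian one, we show that all these minimizers have compact support, uniformly in the period. Under strong aggregation they are characteristic functions of smooth convex sets, which move according to the incompressible Euler equations with a free surface. An example shows that saturation may fail when aggregation is weak. The main tool is an $\eps$-regularity theorem: any equilibrium whose support stays near a nondegenerate, uniformly convex stationary state saturates the constraint and has a $C^\infty$ free boundary.
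\medskip

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49N80, 35R35, 49Q20, 49Q22, 35Q31}
\end{abstract}

\tableofcontents

\section{Introduction}

A crowd which tends to gather, but cannot be compressed beyond a given density, is expected to split space into a full region and an empty one. For stationary states this follows from the bathtub principle. For agents who plan their motion, as in the Mean Field Games (MFG) of Lasry and Lions \cite{LL07}, the picture is much less clear, because the kinetic energy is convex and favours intermediate densities. For instance, in dimension $d\ge2$ the Wasserstein geodesic between two characteristic functions is in general not made of characteristic functions, see \cite{lps}.

We address this question for the model introduced by Cesaroni and Cirant in \cite{ccbrake}. Let $\cP^r$ be the set of probability densities on $\R^d$ with finite second moment and $0\le m\le1$. For a time interval $I$, let $\cK(I)$ be the set of couples $(m,v)$ of locally finite kinetic energy such that $m:I\to\cP^r$ is continuous for the Wasserstein distance $d_2$ and
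\[
\partial_t m+\di(mv)=0 .
\]
For $T\in[1,\infty]$ and $\alpha>0$ the energy is
\begin{equation}\label{JT}
J_T(m,v)=\int_{-T/2}^{T/2}\left(\int_{\R^d}\frac{|v|^2}{2}\,m\,dx+\cW(m(t))\right)dt,\qquad
\cW(m)=\int_{\R^d}Wm\,dx+\alpha\,\cD(m).
\end{equation}
Here $W$ is a double-well potential, invariant under the reflection $\gamma(x)=(-x_1,x_2,\dots,x_d)$, and
\[
\cD(m)=\cI(\chi_B)-\cI(m),\qquad \cI(m)=\iint K(x-x')m(x)m(x')\,dx\,dx',
\]
where $B$ is the ball of unit volume centred at the origin. The parameter $\alpha$ measures the strength of aggregation. For $T<\infty$ we denote by $\cK^S_T$ the set of $T$-periodic elements of $\cK(\R)$ such that
\[
m(-t)=\gamma_\#m(t),\qquad m(T/4+t)=m(T/4-t).
\]
In $\cK_\infty^S$ only the first symmetry is imposed. Minimizers of $J_T$ in $\cK_T^S$ are called \emph{brake orbits} if $T<\infty$, and \emph{heteroclinic connections} if $T=\infty$. They were constructed in \cite{ccbrake}, where it is asked whether they are characteristic functions of evolving compact sets.

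In the companion paper \cite{cc1d} the same authors treat the case $d=1$, under a condition of strong aggregation. They prove that optimal systems of $N$ agents move rigidly, and they obtain in the limit one brake orbit of the form $\chi_{(a(t),a(t)+1)}$. As we explain below, rigid motion cannot be expected when $d\ge2$, and one faces a genuine free boundary problem.

The available regularity theory for MFG with density constraints concerns mainly the pressure, which is the multiplier of the constraint; see Cardaliaguet, M\'esz\'aros and Santambrogio \cite{cms} and Lavenant and Santambrogio \cite{ls}. Free boundaries of first order MFG have been studied in dimension one, for a power coupling in place of the constraint, by Cardaliaguet, Munoz and Porretta \cite{cmp} and by Munoz \cite{munoz}. The relation between action minimization and the Euler equations with a free surface is analysed, in the absence of forces, by Liu, Pego and Slep\v{c}ev \cite{lps}. They show that the least action among moving shapes is typically not attained. We know of no earlier result on the smoothness of the saturated region of evolutive equilibria in dimension $d\ge2$.

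\smallskip

We now list the assumptions. Throughout the paper $d\ge2$, and the kernel $K\in C^\infty(\R^d\setminus\{0\})$ satisfies, for some $0\le\beta<d-1$,
\begin{equation}\label{assK}
|D^jK(x)|\le C_j\big(1+|x|^{-\beta-j}\big)\qquad\text{for all } j\ge0 .
\end{equation}
When dealing with \eqref{JT} we also require that
\begin{equation}\label{assrad}
K\text{ is radial, strictly decreasing in }|x|\text{, positive definite, and vanishes at infinity.}
\end{equation}
This covers Gaussian kernels and the Riesz kernels $|x|^{-\beta}$ with $0<\beta<d-1$, in particular the Newtonian kernel for $d\ge3$. External potentials $U\in C^\infty(\R^d)$ will satisfy
\begin{equation}\label{assU}
|\nabla U(0)|\le C_1,\qquad |D^jU|\le C_j\quad\text{on }\R^d\text{ for all }j\ge2 .
\end{equation}
For the double-well potential we assume that
\begin{equation}\label{assW}
\begin{cases}
W\ge0\text{ satisfies \eqref{assU}},\quad W\circ\gamma=W,\quad \nabla W(x)\cdot x\ge C_W^{-1}|x|^2-C_W,\\
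\{W=0\}\text{ consists of two disjoint closed balls of volume}\ge1,\text{ exchanged by }\gamma .
\end{cases}
\end{equation}

Given a running cost $V(t,x)$, we call $(m,v)$ a \emph{smooth droplet} if $m(t)=\chi_{E(t)}$ and $v=\nabla\phi$ in $E(t)$, where the bounded, uniformly convex $C^\infty$ domains $E(t)$ depend smoothly on $t$, the function $\phi$ is $C^\infty$ in $(t,x)$ up to the boundary, and for some continuous $p$
\begin{equation}\label{euler}
\begin{cases}
\Delta\phi=0,\qquad \partial_t\phi+\frac12|\nabla\phi|^2=V+p,\qquad p>0&\text{in }E(t),\\
p=0,\qquad \partial_\nu\phi=\text{normal velocity of }\partial E(t)&\text{on }\partial E(t).
\end{cases}
\end{equation}
In MFG terms, $-\phi$ is the value function and $p$ is the price of the constraint. In fluid terms, \eqref{euler} is the irrotational Euler system with a free surface and pressure $-p$. The pressure is negative, so we are in the Rayleigh--Taylor unstable regime, where the theory of the Cauchy problem does not apply.

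The first theorem is the positive part of the answer to the question of \cite{ccbrake}.

\begin{theorem}\label{thmbrake}
Assume \eqref{assK}, \eqref{assrad} and \eqref{assW}. Let $T\in[1,\infty]$ and let $(m,v)$ be any minimizer of $J_T$ in $\cK_T^S$.
\begin{enumerate}
\item[(i)] For every $\alpha>0$ there is $R$, independent of $T$ and of the minimizer, such that $\supp m(t)\subset B_R$ for all $t$.
\item[(ii)] There is $\alpha_0=\alpha_0(d,K,W)$ such that, if $\alpha\ge\alpha_0$, then $(m,v)$ is a smooth droplet for all times, with $V=W-2\alpha K*m$.
\item[(iii)] For $\alpha\ge\alpha_0$ the barycenter $a(t)$ of $E(t)$ solves $a''=\int_{E(t)}\nabla W\,dx$. As $\alpha\to\infty$, $E(t)-a(t)\to B$ in $C^\infty$, uniformly in $t$ and $T$. If $T<\infty$ is fixed, then along subsequences $a$ converges in $C^2$ to a minimizer of
\begin{equation}\label{single}
\int_{-T/2}^{T/2}\left(\frac{|\dot x_t|^2}{2}+\int_{B+x_t}W\,dx\right)dt
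\end{equation}
among $T$-periodic curves with $x_{-t}=\gamma(x_t)$ and $x_{T/4+t}=x_{T/4-t}$.
\end{enumerate}
\end{theorem}

Thus the single representative agent of \cite{cc1d} reappears, but only in the limit. Indeed, if a rigid motion $E(t)=a(t)+E_0$ solves \eqref{euler}, then $\phi$ is affine in $x$, and so $W(a(t)+\cdot)-W(a(s)+\cdot)$ agrees on $\partial E_0$ with an affine function for all $t,s$. This is automatic when $\partial E_0$ consists of two points, and overdetermined when $d\ge2$.

Some assumption on the strength of aggregation is necessary in (ii).

\begin{theorem}\label{thmcounter}
There are a potential $W$ satisfying \eqref{assW}, a Gaussian kernel $K$, and numbers $\alpha>0$, $T_0\ge1$ with the following property. If $T\in[T_0,\infty]$, no minimizer of $J_T$ in $\cK^S_T$ is a characteristic function for almost every $t$ in a neighbourhood of $0$.
\end{theorem}

Theorem \ref{thmbrake} (ii) is deduced from a general regularity theorem, which is the main result of the paper. Given $U$ and $K$, a couple $(m,v)\in\cK([t_0,t_1])$ is an \emph{equilibrium} if it minimizes
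\[
(n,u)\mapsto\int_{t_0}^{t_1}\int_{\R^d}\Big(\frac{|u|^2}2+V\Big)n\,dx\,dt,\qquad V=U-K*m,
\]
among the $(n,u)\in\cK([t_0,t_1])$ with $n(t_i)=m(t_i)$, $i=0,1$. This is the mean field Nash property. Let $\Omega$ be a bounded, uniformly convex $C^\infty$ domain of unit volume, and let $U_0$ satisfy \eqref{assU}. We say that $\Omega$ is a \emph{nondegenerate stationary state} for $U_0$ if $V_0=U_0-K*\chi_\Omega$ satisfies
\begin{equation}\label{nondeg}
V_0<0\ \text{ in }\Omega,\qquad V_0=0\ \text{ and }\ \partial_\nu V_0>0\ \text{ on }\partial\Omega .
\end{equation}
We write $\Omega_\delta$ for the $\delta$-neighbourhood of $\Omega$.

\begin{theorem}\label{thmreg}
Assume \eqref{assK}, and let $\Omega$ be a nondegenerate stationary state for $U_0$. There is $\delta>0$, depending only on $\Omega$, $K$, $U_0$ and the constants in \eqref{assU}, such that the following holds. Let $U$ satisfy \eqref{assU} and $\|U-U_0\|_{C^1(\Omega_1)}\le\delta$, and let $(m,v)$ be an equilibrium on $[-1,1]$ with
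\[
\supp m(t)\subset\Omega_\delta\qquad\text{for all }t\in[-1,1].
\]
Then $(m,v)$ is a smooth droplet on $[-1/2,1/2]$. Moreover $E(t)\to\Omega$ in $C^\infty$ as $\delta\to0$, uniformly among such equilibria.
\end{theorem}

The kernel needs no sign or symmetry here, and $m$ may a priori contain holes, cracks and regions of intermediate density. The theorem has consequences for large data also in the convex setting of \cite{cms,ls}. When agents interact only through the constraint, saturation occurs after a finite waiting time.

\begin{corollary}\label{corturn}
Let $K=0$, and let $U$ be uniformly convex and satisfy \eqref{assU}. For every $R$ there is $T_0$ such that any equilibrium on $[0,T]$, $T>2T_0$, with $m(0)$ and $m(T)$ supported in $B_R$, is a smooth droplet on $[T_0,T-T_0]$.
\end{corollary}

The proof of Theorem \ref{thmreg} follows De Giorgi's strategy of comparison with a linearized problem, which was brought to optimal transport by Goldman and Otto \cite{go}. Our iteration runs over frequencies and not over shrinking balls. We measure the distance between $m$ and a smooth moving domain by an excess energy, for which displacement interpolation gives a Caccioppoli inequality in time. If the domain matches $m$ up to frequency $\lambda$ at two instants, this inequality improves the excess in between by a power of $\lambda$. The gain pays for the loss of derivatives in a Newton scheme with smoothing, in the manner of Nash and Moser \cite{hamilton}. Energy estimates cannot exclude a tiny amount of mass away from the domain, so at each step we also use a barrier principle for the support. It rests on the observation that the constraint can be ignored, at a superlinear cost, in any region which contains little mass.

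Two cases are not treated. We exclude Riesz kernels with $d-1\le\beta<d$, for which $K*\chi_B$ is not Lipschitz. We also do not decide whether saturation can fail for a Riesz kernel and small $\alpha$.

\section{Preliminary results}

\subsection{Wasserstein spaces}

We use the following standard facts, see \cite{ags,mccann,Sbook}. Solutions of the continuity equation satisfy
\begin{equation}\label{speed}
d_2(m(s),m(t))\le\int_s^t\|v(t')\|_{L^2(m(t'))}\,dt' .
\end{equation}
The kinetic energy is convex in $(m,mv)$. If $(m,v)\in\cK(I)$ and $\Pi:I\times\R^d\to\R^d$ is Lipschitz, then $\Pi(t,\cdot)_\#m(t)$ solves the continuity equation with kinetic energy at most $\frac12\iint|\partial_t\Pi+\nabla\Pi\,v|^2m$.

The displacement interpolation $(n_\theta)_{\theta\in[0,1]}$ between $n_0,n_1\in\cP^r$ stays in $\cP^r$, has constant speed $d_2(n_0,n_1)$, and is supported in the closed convex hull of the two supports. If $D^2f\ge\kappa\,\mathrm{Id}$ with $\kappa\in\R$, then
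\begin{equation}\label{dispconv}
\int fn_\theta\le(1-\theta)\int fn_0+\theta\int fn_1-\frac\kappa2\,\theta(1-\theta)\,d_2^2(n_0,n_1).
\end{equation}

The next inequality is due to Peyre \cite{peyre}.

\begin{lemma}\label{lempeyre}
Let $E$ be a smooth bounded domain of unit volume, and let $\mu$ be a probability measure on $\overline E$. If $\int u\,d(\mu-\chi_E)\le A\|\nabla u\|_{L^2(E)}$ for all $u\in C^1(\overline E)$, then $d_2(\mu,\chi_E)\le2A$.
\end{lemma}

\begin{proof}
There is a field $F$ with $\|F\|_{L^2(E)}\le A$ and $\int u\,d(\mu-\chi_E)=\int_EF\cdot\nabla u$. The curve $(1-\theta)\chi_E+\theta\mu$ solves the continuity equation with momentum $F\chi_E$, so its speed is at most $A(1-\theta)^{-1/2}$.
\end{proof}

\subsection{The interaction energy}

For $0<\varrho\le1$, a cut-off at scale $\varrho$ gives a decomposition
\begin{equation}\label{split}
K=K_\varrho+K^\varrho,\qquad |K_\varrho(x)|\le C|x|^{-\beta}\chi_{B_\varrho}(x),\qquad\|K_\varrho\|_{W^{1,1}}\le C\varrho^{d-1-\beta},
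\end{equation}
where $K^\varrho$ and all its derivatives are bounded. This has three consequences. The functions $K*m$, $m\in\cP^r$, are bounded in $C^1(\R^d)$ and their gradients have a common modulus of continuity. The map $m\mapsto K*m$ is uniformly continuous from $(\cP^r,L^1)$ to $C^1(\R^d)$. Finally, $\cI$ is narrowly continuous on $\cP^r$, and uniformly continuous for $d_2$.

Assume now \eqref{assrad}, and let $u_B=K*\chi_B$. This function is radial, and we call $u_0$ its value on $\partial B$. Its radial derivative is negative away from the origin, as one sees by pairing $y$ with $\gamma(y)$ in the formula $\partial_1u_B(re_1)=-\int_{\partial B}K(re_1-y)\nu_1(y)\,dy$. By the bathtub principle and the strict Riesz rearrangement inequality \cite[Theorems 1.14, 3.7, 3.9]{LLbook}, the maximizers of $\cI$ among functions $0\le m\le1$ of given mass are exactly the characteristic functions of balls. In particular $\cD\ge0$.

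\begin{lemma}\label{lemball}
Assume \eqref{assK} and \eqref{assrad}. Let $m_k\in\cP^r$ have bounded second moments and barycenters $a_k$, and let $\cD(m_k)\to0$. Then $\|m_k-\chi_{B+a_k}\|_{L^1}\to0$ and, for large $k$,
\[
\mu_k:=\int_{\{\dist(x,B+a_k)\ge1\}}m_k\,dx\le C(d,K)\,\cD(m_k).
\]
\end{lemma}

\begin{proof}
Every narrow limit point maximizes $\cI$, so it is the characteristic function of a ball. Since $0\le m_k\le1$, the convergence holds in $L^1$. Barycenters converge as well, and the first claim follows.

Let $u_1<u_0$ be the value of $u_B$ at distance $1$ from $B$, and let $B'\subset B$ be the concentric ball of volume $1-\mu_k$. Separating from $m_k$ the part of mass $\mu_k$, and using $K\ge0$, we get
\[
\cI(m_k)\le\cI(\chi_{B'})+2\mu_k(u_1+o(1)),\qquad \cI(\chi_B)\ge\cI(\chi_{B'})+2\mu_k(u_0-o(1)).
\]
The second claim follows by subtraction.
\end{proof}

\subsection{Brake orbits and heteroclinic connections}

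Let $\T$ be a compact interval, a circle of length at least $1$, or $\R$. A couple $(m,v)\in\cK(\T)$ of finite kinetic energy is called \emph{$V$-minimal on $\T$} if
\begin{equation}\label{minimal}
\int_\T\int_{\R^d}\Big(\frac{|u|^2}2n-\frac{|v|^2}2m+V(n-m)\Big)dx\,dt\ge0
\end{equation}
for all $(n,u)\in\cK(\T)$ such that $\iint\big(|u|^2n+(1+|x|^2)|n-m|\big)<\infty$ and $n=m$ at the endpoints of $\T$, if there are any. This property passes to subintervals.

\begin{lemma}\label{lemmin}
Assume \eqref{assK}, \eqref{assrad} and \eqref{assW}, and let $(m,v)$ minimize $J_T$ in $\cK_T^S$. Then $(m,v)$ is $V$-minimal on $\R/T\mathbb Z$ (on $\R$ if $T=\infty$), with $V=W-2\alpha K*m$. Moreover
\begin{equation}\label{bounds}
J_T(m,v)+\sup_t\int|x|^2m(t)\,dx\le C,
\end{equation}
with $C$ independent of $\alpha$ and $T$. Finally $\sup_t\cD(m(t))\to0$ as $\alpha\to\infty$, uniformly in $T$ and in the minimizer.
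\end{lemma}

\begin{proof}
Positive definiteness gives $\cW(n)-\cW(m)\le\int V(n-m)$, hence \eqref{minimal} for symmetric competitors. The symmetries generate a finite group which leaves $m$ and $V$ invariant. By convexity, averaging a competitor over this group does not increase the left side of \eqref{minimal}. So \eqref{minimal} holds in general; this argument is taken from \cite{ccbrake}.

To bound $J_T$, compare with a ball of unit volume which rests at the centres of the wells, and passes from one to the other in time $1/4$. Since $W\ge c|x|^2-C$, each unit interval contains a time at which the second moment is bounded, and \eqref{speed} gives \eqref{bounds}. By \eqref{speed} again, $t\mapsto\cD(m(t))$ has a modulus of continuity independent of $\alpha$ and $T$. Its integral is at most $C/\alpha$, which gives the last claim.
\end{proof}

\section{Compact support}\label{secsupport}

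In this section $(m,v)$ is $V$-minimal on $\T$, $L\ge1$ is a constant, and $|\nabla V(t,x)|\le L(1+|x|)$. The proofs do not use that the total mass is $1$, and the constants do not depend on the mass.

\subsection{A truncation procedure}

In dimension one the trajectories can be truncated without violating the constraint \cite{cc1d}. In higher dimension we first truncate regardless of the constraint, and then spread the displaced mass. For a Lipschitz map $\Pi:\T\times\R^d\to\R^d$, the change of cost is at most
\[
\Theta(\Pi)=\int_\T\int_{\R^d}\Big(\frac12|\partial_t\Pi+\nabla\Pi\,v|^2-\frac12|v|^2+V(t,\Pi)-V(t,x)\Big)m\,dx\,dt .
\]
Let $\Psi\in C^2(\T\times\R^d)$ satisfy
\begin{equation}\label{assPsi}
\begin{cases}
|\nabla_{t,x}\Psi|\le L(1+|x|),\qquad|D^2_{t,x}\Psi|\le L,\qquad\{\Psi\le1\}\subset\T\times B_L,\\
\iint_{\{\Psi>0\}}(1+|x|^2)m<\infty,\qquad\Psi\le0\text{ on }\supp m(t)\text{ if }t\text{ is an endpoint of }\T .
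\end{cases}
\end{equation}

\begin{lemma}\label{lemtrunc}
Let $\omega(x)=1$ or $\omega(x)=1+|x|^2$, and set $A(\kappa)=\iint_{\{\Psi>\kappa\}}(\omega+|v|^2)m$. Suppose that, whenever $0\le\kappa<\kappa+\sigma\le1$, there is an $L$-Lipschitz map $\Pi$ with $|\Pi|^2\le L\omega$ such that
\[
\Pi(t,x)=x\ \text{ if }\Psi(t,x)\le\kappa,\qquad\Psi(t,\Pi(t,x))\ge\kappa\ \text{ otherwise},\qquad\Theta(\Pi)\le-\frac\sigma LA(\kappa+\sigma).
\]
Then there is $c=c(d,L)>0$ such that, if $0<s\le1$ and $A(0)\le cs^{4d}$, then $\Psi(t,\cdot)\le s$ on $\supp m(t)$ for all $t$.
\end{lemma}

\begin{proof}
Fix $0\le\kappa<\kappa+5\sigma\le1$.

{\bf Step 1: the mass to be moved.} Let $\mu=\sup_t\int_{\{\Psi>\kappa+\sigma\}}m(t)\,dx$. Integrate against $m(t)$ a function of $\Psi$ which passes from $0$ to $1$ between the levels $\kappa$ and $\kappa+\sigma$. By the continuity equation, the resulting function of time has total variation at most $C\sigma^{-1}A(\kappa)$. Its infimum is $0$ if $\T$ is an interval, and at most $A(\kappa)$ otherwise. Hence $\mu\le C\sigma^{-1}A(\kappa)$. Define $r$ by $|B_r|=\mu$. We claim that
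\begin{equation}\label{claimA}
A(\kappa+5\sigma)\le C\sigma^{-3}rA(\kappa).
\end{equation}
In proving this we may assume that $0<r\le c\sigma^2$, with $c$ small.

{\bf Step 2: construction of a competitor.} Let $\zeta$ be a cut-off function of $\Psi$, equal to $0$ on $\{\Psi\le\kappa+\sigma\}$ and to $1$ on $\{\Psi\ge\kappa+2\sigma\}$. For $e\in B_1$ define the field $\xi^e$ by
\[
\xi^e_i=\frac1{d-1}\sum_j\partial_j\big(\zeta\,(e_ix_j-e_jx_i)\big).
\]
It is divergence free, vanishes on $\{\Psi\le\kappa+\sigma\}$ and equals $e$ on $\{\Psi\ge\kappa+2\sigma\}$. Moreover $|\xi^e|\le C\sigma^{-1}$ and $|\nabla_{t,x}\xi^e|\le C\sigma^{-2}$. For fixed $t$, let $S^e(t,\cdot)$ be the flow of $\xi^e(t,\cdot)$ at time $r$. This map preserves volume, and
\begin{equation}\label{Se}
|S^e-x|\le Cr\sigma^{-1},\qquad|\partial_tS^e|+|\nabla S^e-\mathrm{Id}|\le Cr\sigma^{-2}.
\end{equation}
In particular $\min\{\Psi,1\}$ varies by less than $\sigma/2$ along the flow.

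Let $\Pi$ be the map given by the assumption at the level $\kappa+4\sigma$, and set
\[
n=\Pi_\#m,\qquad\bar n=\frac1{|B_1|}\int_{B_1}S^e_\#n\,de .
\]
Since $n=m\le1$ on $\{\Psi<\kappa+4\sigma\}$, we have $\bar n\le1$ on $\{\Psi<\kappa+7\sigma/2\}$. On $\{\Psi>\kappa+3\sigma\}$ the inverse of $S^e$ is $x\mapsto x-re$. So $\bar n$ agrees there with the convolution of $\chi_{B_r}/|B_r|$ with a measure of mass at most $\mu$, and again $\bar n\le1$. Thus $\bar n$ is admissible in \eqref{minimal}.

{\bf Step 3: iteration.} By minimality, convexity of the kinetic energy and \eqref{Se},
\[
0\le\frac1{|B_1|}\int_{B_1}\Theta(S^e\circ\Pi)\,de\le\Theta(\Pi)+Cr\sigma^{-2}A(\kappa).
\]
This proves \eqref{claimA}. By Step 1, $A(\kappa+5\sigma)\le C\sigma^{-4}A(\kappa)^{1+1/d}$. Apply this inequality along the levels $\kappa_j=s(1-2^{-j})$. If $A(0)\le cs^{4d}$, we get by induction $A(\kappa_j)\le2^{-4dj}A(0)$. Hence $A(s)=0$, and we conclude by the continuity of $m$ in time.
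\end{proof}

\begin{corollary}\label{corproj}
Let $1\le R\le L$. Assume that $\iint_{\{|x|>R\}}|x|^2m<\infty$, that $m$ is supported in $\overline B_R$ at the endpoints of $\T$, and that
\begin{equation}\label{radial}
V(t,x)-V\Big(t,\frac{R'x}{|x|}\Big)\ge\frac1L\min\{|x|-R',1\}\qquad\text{for }R\le R'\le R+1,\ |x|\ge R'.
\end{equation}
If $\iint_{\{|x|>R\}}(1+|v|^2)m\le c(d,L)$, then $\supp m(t)\subset\overline B_{R+1}$ for all $t$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemtrunc}, for a larger $L$, with $\omega=1$ and $\Psi=|x|-R$ smoothed near the origin. Take as $\Pi$ the projection onto the ball of radius $R'=R+\kappa$. For $|x|>R'$ we have $|\nabla\Pi\,v|\le R'|v|/|x|$. So the integrand in $\Theta(\Pi)$ is nonpositive, and it is at most $-c\sigma(1+|v|^2)m$ where $|x|>R'+\sigma$.
\end{proof}

\begin{corollary}\label{corconf}
Assume that $\nabla V\cdot x\ge|x|^2/L$ for $|x|\ge L$, that $\iint_{\{|x|>L\}}(|x|^2+|v|^2)m\le L$, and that $m$ is supported in $\overline B_L$ at the endpoints of $\T$. Then $\supp m(t)\subset B_{R}$ for all $t$, with $R=R(d,L)$.
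\end{corollary}

\begin{proof}
For $R\ge L$, the couple $\big(m(t,Rx),R^{-1}v(t,Rx)\big)$ has mass $R^{-d}$ and is minimal for the cost $R^{-2}V(t,Rx)$. This cost satisfies \eqref{radial} with radius $1$. The integral which has to be small in Corollary \ref{corproj} is at most $LR^{-d-2}$. Hence $\supp m(t)\subset\overline B_{2R}$ if $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbrake} (i)]
The field $\nabla K*m$ is bounded, and $W\ge c|x|^2$ outside a ball. So, by \eqref{assW} and Lemma \ref{lemmin}, Corollary \ref{corconf} applies with $L$ independent of $T$ and of the minimizer.
\end{proof}

\subsection{Moving barriers}

Where the constraint is inactive, agents formally move according to $\ddot x=\nabla V$. We show that any function which is strictly convex along such motions is a barrier for the support.

\begin{proposition}\label{propbarrier}
Let $\T$ be a compact interval, let $\Psi$ satisfy \eqref{assPsi}, and let $\nabla V(t,\cdot)$ have a modulus of continuity on $\R^d$ independent of $t$. Assume that, for all $x\in\supp m(t)$ with $\Psi(t,x)\ge0$ and all $\xi\in\R^d$,
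\begin{equation}\label{convexPsi}
\partial_t^2\Psi+2\xi\cdot\nabla\partial_t\Psi+D^2\Psi\,\xi\cdot\xi+\nabla V\cdot\nabla\Psi\ge\frac1L\big(1+|x|^2+|\xi|^2\big).
\end{equation}
There is $c>0$, depending only on $d$, $L$ and the modulus, such that if $0<s\le1$ and
\[
\iint_{\{\Psi>0\}}(1+|x|^2+|v|^2)\,m\le cs^{4d},
\]
then $\Psi(t,\cdot)\le s$ on $\supp m(t)$ for all $t\in\T$.
\end{proposition}

\begin{proof}
We check the assumption of Lemma \ref{lemtrunc} with $\omega=1+|x|^2$. Let $F$ be smooth, with $F=0$ on $(-\infty,\kappa]$, $F'=1$ on $[\kappa+\sigma,\infty)$ and $0\le F''\le2/\sigma$. Set $G=F(\Psi)$ and $\Pi=x-\eta\nabla G$, where $\eta=c_1\sigma$. For small $c_1$ the map $\Pi(t,\cdot)$ is a bi-Lipschitz homeomorphism which fixes $\{\Psi\le\kappa\}$ pointwise. Hence it preserves the complement of this set.

Write $\mathrm D=\partial_t+v\cdot\nabla$. The continuity equation gives $\iint(\mathrm D\partial_tG)\,m=0$. Using this identity, the part of $\Theta(\Pi)$ of first order in $\eta$ equals
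\[
-\eta\iint\big(\mathrm D\partial_tG+v\cdot\mathrm D\nabla G+\nabla V\cdot\nabla G\big)m\le-\eta\iint\Big(F''(\mathrm D\Psi)^2+\frac{F'}L(\omega+|v|^2)\Big)m,
\]
by \eqref{convexPsi}. The remainder in the kinetic term is
\[
\frac{\eta^2}2|\mathrm D\nabla G|^2\le C\eta^2\big(\sigma^{-1}F''(\mathrm D\Psi)^2+F'(1+|v|^2)\big).
\]
Since $|\nabla G|\le LF'(1+|x|)$ and the modulus of continuity may be taken subadditive, the remainder in the potential term is at most $o(1)\,\eta F'\omega$ as $c_1\to0$. For small $c_1$ both remainders are absorbed, and $\Theta(\Pi)\le-c\sigma A(\kappa+\sigma)$.
\end{proof}

\section{Saturation of the density constraint and smoothness of the free boundary}\label{secreg}

Throughout this section we work under the assumptions of Theorem \ref{thmreg}. We fix first a small number $\delta_0$, then a small time length $\ell$, and $\delta\le\delta_0$ last. Constants depend only on the quantities listed in the theorem.

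\subsection{Approximate solutions}

Let $\Gamma=\partial\Omega$, with surface measure $dy$. For a small $r_0$ consider the collar $\cC=\{\dist(\cdot,\Gamma)<r_0\}$ and the convex set $\cO=\Omega\cup\cC$. In $\cC$ we use coordinates $(y,z)$, where $y\in\Gamma$ is the nearest point, and $z$ is the outward parameter on the normal segment for which $z=0$ on $\Gamma$ and $dx=dy\,dz$. Fix $\rho_0\in C^\infty(\R^d)$, negative in $\Omega$, positive outside $\overline\Omega$, equal to $|x|^2$ for large $|x|$, and equal in $\cC$ to $\mathrm s+\mathrm s^2$, where $\mathrm s$ is the signed distance from $\Gamma$. By uniform convexity and \eqref{nondeg}, for small $r_0$ we have
\begin{equation}\label{collar}
D^2\rho_0\ge c\,\mathrm{Id},\qquad\nabla V_0\cdot\nabla\rho_0\ge c,\qquad\partial_zV_0\ge c\qquad\text{in }\cC .
\end{equation}

A \emph{profile} on a compact interval $I$ is a function $h\in C^{10}(I\times\Gamma)$ with $\int_\Gamma h(t,y)\,dy=0$ for all $t$ and $\|h\|_{C^{10}}\le\delta_0$. Fix a cut-off function $\zeta(z)$ with small support, equal to $1$ near $0$. Let $\Phi_h(t)$ be the diffeomorphism $(y,z)\mapsto(y,z+\zeta(z)h(t,y))$, extended by the identity, and set
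\[
E_h(t)=\Phi_h(t)(\Omega),\qquad\rho_h(t,\cdot)=\rho_0\circ\Phi_h(t)^{-1},\qquad x_h(t,y)=(y,h(t,y))\in\partial E_h(t).
\]
The set $E_h(t)$ is uniformly convex and has unit volume. The function $|\rho_h|$ is comparable to $\dist(\cdot,\partial E_h)$ in $\cO$, and to $|z-h|$ in $\cC$.

Let $\phi_h(t)$ be the solution of the Neumann problem
\begin{equation}\label{neumann}
\Delta\phi_h=0\ \text{ in }E_h(t),\qquad\nabla\phi_h\cdot\nabla(z-h)=\partial_th\ \text{ at }x_h,\qquad\int_\Gamma\phi_h(x_h)\,dy=0 .
\end{equation}
The boundary condition says that $\partial_\nu\phi_h$ is the normal velocity of $\partial E_h$. We extend $\phi_h$ to $\overline\cO$ by applying a fixed extension operator to $\phi_h\circ\Phi_h$. By Schauder theory (see Appendix \ref{applin}), $\phi_h\in C^4(I\times\overline\cO)$ depends continuously on $h$ and has norm at most $C\delta_0$. The pressure and the \emph{residual} of $h$ are
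\[
q_h=\partial_t\phi_h+\frac12|\nabla\phi_h|^2-U+K*\chi_{E_h}-c_h(t),\qquad\cR[h](t,y)=q_h(t,x_h(t,y)),
\]
where $c_h(t)$ is chosen so that $\cR[h]$ has zero mean on $\Gamma$. If $\delta_0$ is small, then $q_h(t)+V_0$ is small in $C^1(\overline\cO)$. So \eqref{nondeg} and \eqref{collar} give $-\partial_zq_h\ge c$ in $\cC$ and
\begin{equation}\label{signq}
c|\rho_h|-\|\cR[h]\|_\infty\le-q_h\operatorname{sign}\rho_h\le C|\rho_h|+\|\cR[h]\|_\infty\qquad\text{in }\overline\cO .
\end{equation}
In particular, a smooth profile with $\cR[h]=0$ yields a solution of \eqref{euler}, with $\phi=\phi_h-\int c_h\,dt$ and $p=q_h$.

The Newton step is provided by the following proposition, which is proved in Appendix \ref{applin}.

\begin{proposition}\label{proplin}
Let $\delta_0$ and $\ell$ be small, and let $I=[t_0,t_1]$ with $\ell/2\le|I|\le\ell$.
\begin{enumerate}
\item[(i)] The map $\cR$ is of class $C^2$ from the set of profiles, with the $C^{10}$ norm, to $C^0(I\times\Gamma)$. Its first and second derivatives are bounded.
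\item[(ii)] Let $\lambda\ge1$, let $h$ be a smooth profile, and let $k_0,k_1\in C^\infty(\Gamma)$ have zero mean. Assume that $\|h\|_{C^{10+j}}+\|k_0\|_{C^j}+\|k_1\|_{C^j}\le M_j\lambda^j$ for all $j\ge0$. Then there is $k\in C^\infty(I\times\Gamma)$, with zero mean on $\Gamma$, such that $\cR'[h]k=-\cR[h]$, $k(t_i)=k_i$, and
\[
\|k\|_{L^2}\le C\big(\|\cR[h]\|_\infty+\|k_0\|_{L^2}+\|k_1\|_{L^2}\big),\qquad\|k\|_{C^j}\le C_j\lambda^{j+d+1}\quad\text{for all }j .
\]
The constants $C_j$ depend on the sequence $(M_j)$, but not on $\lambda$.
\end{enumerate}
\end{proposition}

\subsection{A Caccioppoli inequality}

For $n\in\cP^r$ supported in $\overline\cO$, and at a fixed time, let
\[
P(n|h)=\int\rho_h\,(n-\chi_{E_h})\,dx=\int|\rho_h|\,|n-\chi_{E_h}|\,dx .
\]
The \emph{excess} of the equilibrium with respect to the profile $h$ is
\[
\cE(h;I)=\int_I\Big(\int|v-\nabla\phi_h|^2m\,dx+P(m(t)|h(t))\Big)dt .
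\]
A function of one variable with $|f|\le1$ satisfies $(\int|f|\,dz)^2\le4\int|z-h||f|\,dz$. Applying this on each normal segment, we obtain
\begin{equation}\label{fibre}
\int_\Gamma\Big(\int|n-\chi_{E_h}|\,dz\Big)^2dy+\int_{\Omega\setminus\cC}|n-\chi_{E_h}|\,dx+\|n-\chi_{E_h}\|_{L^1}^2\le CP(n|h).
\end{equation}

\begin{lemma}\label{lemint}
Let $n_1,n_2\in\cP^r$ be supported in $\overline\cO$, and let $f_i=n_i-\chi_{E_h}$. For $0<\varrho\le1$,
\[
\Big|\int f_1\,K*f_2\Big|\le\sum_{i=1,2}\Big(C\varrho^{d-1-\beta}P(n_i|h)+C_\varrho\,d_2^2(n_i,\chi_{E_h})\Big).
\]
\end{lemma}

\begin{proof}
Use \eqref{split}. The contribution of $K^\varrho$ is at most $\|D^2K^\varrho\|_\infty\,d_2(n_1,\chi_{E_h})\,d_2(n_2,\chi_{E_h})$. For $x,x'\in\cC$ we have $|K_\varrho(x-x')|\le C|y-y'|^{-\beta}\chi_{\{|y-y'|\le C\varrho\}}$. This kernel defines an operator on $L^2(\Gamma)$ of norm at most $C\varrho^{d-1-\beta}$, so these pairs of points are controlled by the first term of \eqref{fibre}. The pairs with one point in $\Omega\setminus\cC$ are controlled by $\|K_\varrho\|_{L^1}$ times the second term.
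\end{proof}

\begin{proposition}\label{propcacc}
Let $\delta_0$ and $\ell$ be small. Let $h$ be a profile on $I=[t_0,t_1]\subset[-1,1]$, with $|I|\le\ell$, and let $0<\sigma\le|I|/2$. Then
\[
\cE(h;I)\le CQ+C\|\cR[h]\|_\infty^2,\qquad Q:=\sum_{i=0,1}\Big(\frac1\sigma\,d_2^2\big(m(t_i),\chi_{E_h(t_i)}\big)+\sigma P(m(t_i)|h(t_i))\Big).
\]
\end{proposition}

\begin{proof}
We drop the subscript $h$ and write $r=\|\cR[h]\|_\infty$.

{\bf Step 1: a volume preserving frame.} Choose the origin in $\Omega\setminus\overline\cC$. In the convex set $E(t)$ define
\[
\Xi_{ij}(x)=\int_0^1s^{d-2}\big(x_j\,\partial_i\phi(sx)-x_i\,\partial_j\phi(sx)\big)ds .
\]
Since $\phi$ is harmonic, $\sum_j\partial_j\Xi_{ij}=\partial_i\phi$. Extend $\Xi$, continuously in time, to an antisymmetric $C^2$ matrix field with compact support in $\cO$, and let $b_i=\sum_j\partial_j\Xi_{ij}$. Then
\begin{equation}\label{fieldb}
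\di b=0,\qquad\|b(t)\|_{C^1}\le C\delta_0,\qquad|b-\nabla\phi|^2\le C\delta_0^2\max\{\rho,0\}\quad\text{in }\overline\cO .
\end{equation}
The flow $X_t$ of $b$, with $X_{t_0}=\mathrm{id}$, is uniformly bi-Lipschitz, preserves volume and $\overline\cO$, and maps $E(t_0)$ onto $E(t)$. Applying \eqref{speed} to $(X_t^{-1})_\#m(t)$, we get
\begin{equation}\label{poincare}
\int_Id_2^2(m,\chi_E)\,dt\le CQ+C\ell^2\iint|v-b|^2m .
\end{equation}

{\bf Step 2: the competitor.} Let $n_\theta$ be the displacement interpolation from $m(t_0)$ to $\chi_{E(t_0)}$. On $[t_0,t_0+\sigma]$ set $n(t)=(X_t)_\#n_{(t-t_0)/\sigma}$. Make the corresponding backward construction on $[t_1-\sigma,t_1]$, and let $n=\chi_E$, with velocity $b$, in between. This gives an admissible competitor $(n,u)$ supported in $\overline\cO$. By \eqref{dispconv} with $f=\rho(t_0,\cdot)$,
\[
P(n_\theta|h(t_0))\le P(m(t_0)|h(t_0))+Cd_2^2(m(t_0),\chi_{E(t_0)}).
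\]
Since $X_t$ is bi-Lipschitz, it follows that
\begin{equation}\label{compet}
\int_I\Big(\int|u-b|^2n\,dx+P(n|h)+d_2^2(n,\chi_E)\Big)dt\le CQ .
\end{equation}

{\bf Step 3: comparison.} Set
\[
\cF(n,u)=\iint\Big(\frac12|u-\nabla\phi|^2n-q\,(n-\chi_E)\Big).
\]
Testing the continuity equation with $\phi$, we find
\[
\iint\Big(\frac{|u|^2}2+U-K*\chi_E\Big)n=\cF(n,u)+\Big[\int\phi\,n\,dx\Big]_{t_0}^{t_1}-\iint q\chi_E-\int_Ic_h\,dt,
\]
and the same identity holds for $(m,v)$. The equilibrium property therefore reads
\[
\cF(m,v)\le\cF(n,u)+\iint(m-n)\,K*(m-\chi_E).
\]
By \eqref{signq} and \eqref{fibre}, the quantity $-\int q\,(m-\chi_E)$ lies between $cP(m|h)-Cr^2$ and $CP(m|h)+Cr^2$, and similarly for $n$. If $\delta_0$ is small, \eqref{fieldb} and \eqref{compet} then give
\[
\cF(m,v)\ge c\Big(\cE(h;I)+\iint|v-b|^2m\Big)-Cr^2,\qquad\cF(n,u)\le CQ+Cr^2 .
\]
By Lemma \ref{lemint}, \eqref{poincare} and \eqref{compet}, the interaction term is at most
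\[
C\varrho^{d-1-\beta}\cE(h;I)+C_\varrho\ell^2\iint|v-b|^2m+C_\varrho Q .
\]
We conclude by choosing first $\varrho$ and then $\ell$ small.
\end{proof}

\subsection{Improvement of the approximation}

The next lemma is the source of the gain. Once the low frequencies of a density are absorbed into the profile, the squared Wasserstein distance is much smaller than $P$. Time is fixed in this statement.

\begin{lemma}\label{lemdata}
Let $h\in C^{10}(\Gamma)$ have zero mean and $\|h\|_{C^{10}}\le\delta_0/2$, and let $\lambda$ be large. Let $n\in\cP^r$ be supported in $\{\rho_h\le1/\lambda\}$, with $P(n|h)\le e^2$ and $e\le\lambda^{-d-11}$. Then there is $k\in C^\infty(\Gamma)$ with zero mean such that
\[
\|k\|_{L^2}\le Ce,\qquad\|k\|_{C^j}\le C_j\lambda^{j+d}e,\qquad P(n|h+k)\le Ce^2,\qquad d_2^2(n,\chi_{E_{h+k}})\le\frac{Ce^2}\lambda .
\]
\end{lemma}

\begin{proof}
Let $f(y)=\int(n-\chi_{E_h})\,dz$, where the integral is over the normal segment in $\cC$. By \eqref{fibre} and the equality of the masses, $\|f\|_{L^2}\le Ce$ and $|\int_\Gamma f|\le Ce^2$. Let $k$ be the projection of $f$ on the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues in $(0,\lambda^2]$. The first two estimates follow, the second by the Sobolev embedding. In particular $\|k\|_{C^{10}}\le C/\lambda$.

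Write $h'=h+k$ and $E'=E_{h'}$. On each normal segment,
\[
\int|z-h'||n-\chi_{E'}|\,dz\le\int\big(|z-h|+|k|\big)|n-\chi_{E_h}|\,dz+k^2 .
\]
Together with \eqref{fibre}, this gives $P(n|h')\le Ce^2$.

Let $n'$ be the measure obtained from $n$ by moving the mass outside $E'$ to $\partial E'$ along the normal segments. This mass lies within distance $C/\lambda$ of $E'$, so
\[
d_2^2(n,n')\le C\lambda^{-1}P(n|h')\le C\lambda^{-1}e^2 .
\]
Split $E'$ into the layer $\Lambda=\{h'-1/\lambda<z<h'\}$ and the rest $E''$, and let $f''(y)$ be the integral in $z$ of $1-n$ over $E''\cap\cC$. For $u\in C^1(\overline{E'})$ with zero mean, and $\hat u=u(x_{h'})$, we have
\[
\int u\,d(n'-\chi_{E'})=\int_\Gamma\hat u\,(f-k)\,dy+\int_\Lambda(\hat u-u)(1-n)\,dx+\int_\Gamma\hat uf''\,dy-\int_{E''}u\,(1-n)\,dx .
\]
Normalize $\|\nabla u\|_{L^2(E')}=1$. By the Poincar\'e, Sobolev and trace inequalities, $\hat u$ is bounded in $H^{1/2}(\Gamma)$, and both $u$ and $\hat u$ are bounded in $L^{2d/(d-1)}$.

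The first term is at most $C(\lambda^{-1/2}e+e^2)$, by the choice of $k$. In $\Lambda$ we have $|\hat u-u|\le\lambda^{-1/2}\|\partial_zu(y,\cdot)\|_{L^2}$, so the second term is at most $C\lambda^{-1/2}e$ by \eqref{fibre}. Finally, $f''$ and $(1-n)\chi_{E''}$ are bounded and have integrals at most $C\lambda e^2$. Their $L^{2d/(d+1)}$ norms are therefore at most $C(\lambda e^2)^{(d+1)/(2d)}\le C\lambda^{-1/2}e$, which bounds the last two terms. By Lemma \ref{lempeyre}, $d_2(n',\chi_{E'})\le C\lambda^{-1/2}e$.
\end{proof}

We use the standard smoothing operators $S_\mu$, $\mu\ge1$, on the manifold with boundary $I\times\Gamma$, where $\ell/2\le|I|\le\ell$ (see \cite{hamilton}). They satisfy
\begin{equation}\label{smoothing}
\|S_\mu k\|_{C^j}\le\bar C_j\,\mu^j\|k\|_{C^0},\qquad\|k-S_\mu k\|_{C^{10}}\le C_J\,\mu^{10-J}\|k\|_{C^J}\quad(J\ge10).
\end{equation}
After subtracting the mean on $\Gamma$, we may assume that they preserve the class of functions with zero mean.

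We say that a smooth profile $h$ on $I$ is a \emph{$(\lambda,\eps)$-approximation} if
\begin{equation}\label{approx}
\cE(h;I)+\|\cR[h]\|_\infty^2\le\eps^2,\qquad\supp m(t)\subset\{\rho_h\le1/\lambda\}\quad\text{for all }t\in I .
\end{equation}

\begin{proposition}\label{propstep}
For every integer $L\ge100d$ there is $\lambda_*(L)$ with the following property. Let $\lambda\ge\lambda_*(L)$, $\lambda^{-L}\le\eps\le\lambda^{-100d}$ and $3\ell/4\le|I|\le\ell$. Let $h$ be a $(\lambda,\eps)$-approximation on $I$ such that
\begin{equation}\label{freq}
\|h\|_{C^{10}}\le\delta_0/2,\qquad\|h\|_{C^{10+j}}\le\bar C_{10+j}\,\lambda^j\quad\text{for all }j\ge0 .
\end{equation}
Set $\lambda'=\lambda^{1+1/(10L)}$ and $\eps'=\lambda^{-1/10}\eps$, and let $I'$ be obtained from $I$ by removing a length $2\lambda^{-1/4}$ at each end. Then there is a $(\lambda',\eps')$-approximation $h'$ on $I'$ with
\begin{equation}\label{increment}
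\|h'-h\|_{C^j}\le\bar C_j(\lambda')^j\eps^{2/3}\qquad\text{for all }j\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
All the inequalities below hold for $\lambda$ large, depending on $L$.

{\bf Step 1: the linear correction.} Let $e=\lambda^{1/8}\eps$. By \eqref{approx} there are times $t_0,t_1\in I$, within distance $\lambda^{-1/4}$ of the two endpoints, such that $P(m(t_i)|h(t_i))\le e^2$. Let $k_0,k_1$ be given by Lemma \ref{lemdata} at these times, and let $k$ be given by Proposition \ref{proplin} on $[t_0,t_1]$. Then $\|k\|_{L^2}\le Ce$ and $\|k\|_{C^j}\le C_j\lambda^{j+d+1}$. By interpolation,
\[
\|k\|_{C^{10}}\le C\|k\|_{H^{10+d}}\le C\|k\|_{L^2}^{3/4}\|k\|_{H^{40+4d}}^{1/4}\le C\eps^{3/4}\lambda^{11+2d}\le\eps^{2/3}.
\]

{\bf Step 2: smoothing.} Let $h'=h+S_{\lambda'}k$. Then \eqref{increment} follows from \eqref{smoothing}, and $h'$ is a profile on $[t_0,t_1]$. Choosing $J$ large in terms of $L$, we have
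\begin{equation}\label{trunc}
\|k-S_{\lambda'}k\|_{C^{10}}\le C_J(\lambda')^{10-J}\lambda^{J+d+1}\le\lambda^{-3L}\le\eps^3 .
\end{equation}
Since $\cR[h]+\cR'[h]k=0$, Taylor's formula gives $\|\cR[h']\|_\infty\le C\eps^{4/3}$.

{\bf Step 3: the excess.} By \eqref{trunc}, $|h'(t_i)-h(t_i)-k_i|\le\eps^3$. The corresponding sets differ by a volume at most $C\eps^3$, so Lemma \ref{lemdata} yields
\[
P(m(t_i)|h'(t_i))\le C(e^2+\eps^3),\qquad d_2^2\big(m(t_i),\chi_{E_{h'}(t_i)}\big)\le C(\lambda^{-1}e^2+\eps^3).
\]
Proposition \ref{propcacc} with $\sigma=\lambda^{-1/2}$ now gives
\begin{equation}\label{newexcess}
\cE(h';[t_0,t_1])+\|\cR[h']\|_\infty^2\le C\lambda^{-1/2}e^2=C\lambda^{-1/4}\eps^2\le(\eps')^2 .
\end{equation}

{\bf Step 4: the support.} So far we know that $\rho_{h'}\le2/\lambda$ on $\supp m(t)$. Fix $t_*\in I'$, let $s=1/(2\lambda')$, and consider
\[
\Psi=\rho_{h'}-s-\eta(t-t_*)^2\qquad\text{on }\T=\{t:\eta(t-t_*)^2\le2/\lambda\}\subset[t_0,t_1],
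\]
where $\eta>0$ is a small constant. Then \eqref{assPsi} holds. The points of $\supp m(t)$ where $\Psi\ge0$ lie in $\cC$. The cost $V=U-K*m$ is close to $V_0$ in $C^1(\overline\cO)$, because $\|m(t)-\chi_\Omega\|_{L^1}\le C\delta$. Also $\|\rho_{h'}-\rho_0\|_{C^2}\le C\delta_0$, time derivatives included. By \eqref{collar}, the left side of \eqref{convexPsi} is therefore at least
\[
c(1+|\xi|^2)-C\delta_0(1+|\xi|)-2\eta ,
\]
and \eqref{convexPsi} holds if $\delta_0$ and $\eta$ are small. By \eqref{newexcess},
\[
\iint_{\{\Psi>0\}}(1+|x|^2+|v|^2)\,m\le Cs^{-1}\eps^2\le cs^{4d}.
\]
Proposition \ref{propbarrier} gives $\rho_{h'}\le2s=1/\lambda'$ on $\supp m(t_*)$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thmreg}]
We may assume that $\lambda_*(L)$ is increasing and $\lambda_*(L)\ge2^{10L}$. Fix an integer $N_0\ge100d$ and a large $\lambda_0\ge\lambda_*(N_0)$, and let $\eps_0=\lambda_0^{-N_0}$. Let $I_0$ be an interval of length $\ell$ centred at any point of $[-1/2,1/2]$.

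The profile $h_0=0$ has $\|\cR[0]\|_\infty\le2\delta$. Since $\|m(t)-\chi_\Omega\|_{L^1}\le C\delta$, Proposition \ref{propcacc} with $\sigma=\ell/2$ gives $\cE(0;I_0)\le C\delta$. So $h_0$ is a $(\lambda_0,\eps_0)$-approximation if $\delta$ is small.

Given $\lambda_n$ and $\eps_n=\lambda_n^{-N_n}$, let $L_n$ be the largest integer with $\lambda_*(L_n)\le\lambda_n$, and set
\[
\lambda_{n+1}=\lambda_n^{1+1/(10L_n)},\qquad\eps_{n+1}=\lambda_n^{-1/10}\eps_n,\qquad\text{so that}\quad N_{n+1}=\frac{N_n+1/10}{1+1/(10L_n)}.
\]
Then $\lambda_{n+1}\ge2\lambda_n$, and $L_n$ is nondecreasing and tends to infinity. By induction $N_n\le N_{n+1}\le L_n$. Moreover $N_n\to\infty$, since otherwise $N_{n+1}-N_n$ would tend to $1/10$.

We apply Proposition \ref{propstep} repeatedly, and obtain $(\lambda_n,\eps_n)$-approximations $h_n$ on concentric intervals $I_n$. Its assumptions persist if $\lambda_0$ is large. Indeed the total length removed is $4\sum\lambda_n^{-1/4}\le\ell/4$, and \eqref{freq} follows from
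\[
\|h_n\|_{C^{10+j}}\le\bar C_{10+j}\,\lambda_n^j\sum_{i<n}\lambda_{i+1}^{10}\eps_i^{2/3}\le\bar C_{10+j}\,\lambda_n^j\sum_i\lambda_i^{-1}\le\frac2{\lambda_0}\,\bar C_{10+j}\,\lambda_n^j .
\]
By \eqref{increment}, $\|h_{n+1}-h_n\|_{C^j}\le\bar C_j\lambda_n^{2j-2N_n/3}$, which is summable for every $j$. So $h_n$ converges in $C^\infty$ to a profile $h$ on the interval $I_\infty=\bigcap I_n$. Passing to the limit in \eqref{approx}, we get $\cE(h;I_\infty)=0$ and $\cR[h]=0$. Hence $m=\chi_{E_h}$ and $v=\nabla\phi_h$ in $E_h$, and $(m,v)$ is a smooth droplet on $I_\infty$. Since $h$ is determined by $m$, these local descriptions agree on overlaps.

For the last statement, given $j$, take $N_0\ge3j+2$. Then $\|h\|_{C^j}\le2\bar C_j/\lambda_0$, and $\lambda_0$ can be taken arbitrarily large as $\delta\to0$.
\end{proof}

\section{Brake orbits and long time behaviour in dimension $d\ge2$}

\subsection{Strong aggregation}

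\begin{proof}[Proof of Theorem \ref{thmbrake} (ii) and (iii)]
We write $o(1)$ for quantities which vanish as $\alpha\to\infty$, uniformly in time, in $T$ and in the minimizer. In Steps 1--3 we use the time variable $\sqrt{2\alpha}\,t$, which we still call $t$. By Lemma \ref{lemmin}, in this variable $(m,v)$ is $V$-minimal with
\begin{equation}\label{fast}
V=\frac W{2\alpha}-K*m,\qquad\text{and}\qquad\int_\T\Big(\int|v|^2m\,dx+\cD(m)\Big)dt\le\frac C{\sqrt\alpha}.
\end{equation}
By Lemmas \ref{lemball} and \ref{lemmin}, the barycenter $a(t)$ is bounded, and
\begin{equation}\label{close}
\|m(t)-\chi_{B+a(t)}\|_{L^1}+\|K*m(t)-u_B(\cdot-a(t))\|_{C^1(\R^d)}=o(1).
\end{equation}
By \eqref{fast}, $a$ varies by $o(1)$ on intervals of bounded length.

{\bf Step 1: a bound on the support, uniform in $\alpha$.} Fix $R$ such that $B+a(t)\subset B_{R-1}$ for all $t$, and such that $\nabla W\cdot x\ge0$ and $W\ge c|x|^2$ for $|x|\ge R$. Outside $B_R$ the function $-u_B(\cdot-a(t))$ increases along rays from the origin, with derivative at least $c>0$ for $R\le|x|\le R+2$. Together with \eqref{close}, this gives \eqref{radial} with a constant independent of $\alpha$. By Lemma \ref{lemball} and \eqref{fast},
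\[
\iint_{\{|x|>R\}}(1+|v|^2)\,m\le C\alpha^{-1/2}.
\]
So Corollary \ref{corproj} gives $\supp m(t)\subset\overline B_{R+1}$ for large $\alpha$.

{\bf Step 2: the support is close to a ball.} Fix $t_*$, let $a_*=a(t_*)$, and let $r_d$ be the radius of $B$. There is $\eta>0$, independent of $t_*$, such that $-\nabla u_B(x-a_*)\cdot(x-a_*)\ge3\eta$ on $\overline B_{R+1}\setminus(B+a_*)$. Consider
\[
\Psi=|x-a_*|^2-r_d^2-\eta(t-t_*)^2\qquad\text{for }\eta(t-t_*)^2\le(2R+1)^2 .
\]
This time interval is shorter than the period if $\alpha$ is large, and \eqref{assPsi} holds by Step 1. By \eqref{close}, the left side of \eqref{convexPsi} is at least $2|\xi|^2+4\eta-o(1)$. By \eqref{fast} and \eqref{close}, the integral in Proposition \ref{propbarrier} is $o(1)$. We conclude that $\supp m(t_*)$ lies within distance $o(1)$ of $B+a_*$.

{\bf Step 3: regularity.} Since $t_*$ is arbitrary, $\supp m(t)$ lies within distance $o(1)$ of $B+a_*$ for all $|t-t_*|\le1$. The ball $B$ is a nondegenerate stationary state for the constant potential $U_0=u_0$. After a translation, Theorem \ref{thmreg} applies with $U=u_0+W(\cdot+a_*)/(2\alpha)$. This proves (ii) and the convergence of $E(t)-a(t)$.

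{\bf Step 4: the barycenter.} We return to the original time. Comparing $m$ with its time-dependent translates in \eqref{minimal}, we find $a''=\int\nabla V\,m$. The contribution of $K$ vanishes because $K$ is even. Hence
\[
a''=\int_{E(t)}\nabla W\,dx=\int_{B+a}\nabla W\,dx+o(1),
\]
and for fixed $T<\infty$ the barycenters converge in $C^2$ along subsequences. Denote by $\bar J$ the functional \eqref{single}. Jensen's inequality and \eqref{close} give $\bar J(a)\le J_T(m,v)+o(1)$. For any symmetric periodic curve $x$, comparison with $\chi_{B+x_t}$ gives $J_T(m,v)\le\bar J(x)$. So every limit of $a$ minimizes $\bar J$.
\end{proof}

\subsection{Failure of saturation}

We first derive a necessary condition for saturation. Variations along the heat flow are used in a similar way in \cite{lavenant,bm}, to prove convexity of the entropy along generalized incompressible flows.

\begin{lemma}\label{lemheat}
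Let $(m,v)$ be $V$-minimal on an interval $I$, with support in a fixed ball. Let $V$ and $D_x^2V$ be continuous, with $D^2_xV$ bounded. If $m(t)$ is a characteristic function for almost every $t\in I$, then $\int m(t)\Delta V(t)\,dx\ge0$ for all $t\in I$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be smooth, and positive exactly on an open interval compactly contained in the interior of $I$. Let $G_s$ be the heat kernel and $\eta>0$. The density $n(t)=m(t)*G_{\eta\zeta(t)}$ satisfies $n\le1$, and it solves the continuity equation with velocity
\[
u=v_\eta-\eta\zeta'\nabla\log n,\qquad v_\eta=\big((mv)*G_{\eta\zeta}\big)/n .
\]
We have $\int|v_\eta|^2n\le\int|v|^2m$, $\int|\nabla\log n|^2n\le C/(\eta\zeta)$ and $(\zeta')^2\le C\zeta$. So $(n,u)$ is admissible. Moreover $|u|^2\le|v_\eta|^2-2\eta\zeta'u\cdot\nabla\log n$, and the entropy $H(n)=\int n\log n$ has time derivative $\int u\cdot\nabla n$ where $\zeta>0$. Therefore \eqref{minimal} gives
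\[
0\le\eta\int\zeta''H(n)\,dt+\iint V(n-m).
\]
As $\eta\to0$, $H(n(t))$ stays bounded and tends to $H(m(t))=0$ for almost every $t$. Dividing by $\eta$, we obtain $\iint\zeta\,m\,\Delta V\ge0$. The claim follows by continuity in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcounter}]
Let $W_1$ satisfy \eqref{assW}, with $\Delta W_1\le-1$ on $\{x_1=0\}$. Such a potential is obtained from any admissible one by adding a large even bump function of $x_1$, supported between the wells. Let $K_1(x)=e^{-|x|^2}$ and $\alpha=1/(8d)$. For $L\ge1$ set
\[
W(x)=L^2W_1(x/L),\qquad K(x)=L^2K_1(x/L).
\]
Let $(m,v)$ be a minimizer, and let $(\mu,u)$ be its image under $x\mapsto x/L$. Then
\begin{equation}\label{scaled}
L^{-2}J_T(m,v)=\iint\Big(\frac{|u|^2}2+W_1\Big)\mu+\alpha\int\Big(\iota_L-\int\mu\,K_1*\mu\Big)dt,
\end{equation}
where $\iota_L=L^{-2}\cI(\chi_B)\to1$ and the last integrand is nonnegative. By Theorem \ref{thmbrake} (i) and Lemmas \ref{lemmin} and \ref{lemheat}, it is enough to show that
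\begin{equation}\label{negative}
\int\big(\Delta W_1-2\alpha\,\Delta K_1*\mu(0)\big)\mu(0)<0
\end{equation}
for all large $L$ and $T$. We argue along arbitrary sequences $L,T\to\infty$, and pass to subsequences freely. Let $N=2$ if $T<\infty$, and $N=1$ if $T=\infty$.

Let $c_*$ be the distance between the wells of $W_1$ in the metric $\sqrt{2W_1}\,|dx|$. By symmetry, it is twice the distance from a well to $\{x_1=0\}$. So there are symmetric paths which join the centres of the wells in finite time, with action arbitrarily close to $c_*$. Moving the ball $B/L$ along such paths, we see that \eqref{scaled} is at most $Nc_*+o(1)$. As in Lemma \ref{lemmin}, the second moments of $\mu(t)$ are then bounded.

Since $T\to\infty$, there are times $\bar t$ at which the time integrand of \eqref{scaled} tends to zero. Only Dirac masses satisfy $\int\mu\,K_1*\mu=1$. Hence $\mu(\bar t)$ converges narrowly to a Dirac mass in one well, and $\mu(-\bar t)$ to a Dirac mass in the other. Let $f$ be the distance from the first well in the above metric, truncated at $c_*$. Then
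\[
\Big|\frac d{dt}\int f\mu\Big|\le\int\sqrt{2W_1}\,|u|\,\mu\le\int\Big(\frac{|u|^2}2+W_1\Big)\mu ,
\]
so the first term of \eqref{scaled} is at least $Nc_*-o(1)$. The second term thus tends to zero. Its integrand is equicontinuous in time by \eqref{speed}, so it tends to zero at $t=0$. Therefore $\mu(0)\to\delta_{x_0}$, and $\gamma(x_0)=x_0$ by symmetry. The left side of \eqref{negative} tends to $\Delta W_1(x_0)+4d\alpha\le-1/2$.
\end{proof}

\subsection{Saturation in finite time}

\begin{proof}[Proof of Corollary \ref{corturn}]
Add a constant to $U$ so that $\Omega=\{U<0\}$ has unit volume. Then $\Omega$ is a nondegenerate stationary state for $U$. Let
\[
P(t)=\int U\,(m(t)-\chi_\Omega)\,dx\ge0,\qquad F(t)=\int_t^{T-t}\Big(\int|v|^2m\,dx+P\Big)dt' .
\]
Since $\chi_\Omega$ minimizes $\int Un$ in $\cP^r$, inequality \eqref{dispconv} with $\theta=1/2$ gives $d_2^2(m(t),\chi_\Omega)\le CP(t)$. For $t\le T/2-1$, compare $m$ with the curve which goes from $m(t)$ to $\chi_\Omega$ by displacement interpolation in unit time, rests there, and reaches $m(T-t)$ in the same way. We get
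\[
F(t)\le C\big(P(t)+P(T-t)\big),
\]
and the right side is at most $-CF'(t)$ almost everywhere. Hence $F(t)\le C_Re^{-t/C}$. By Corollary \ref{corconf}, $m$ is supported in a ball which does not depend on $T$.

Now let $t_*\in[T_0-1,T-T_0+1]$ and $\Psi=U-\eta(t-t_*)^2$. Since $|\nabla U|^2\ge c(1+|x|^2)$ outside $\Omega$, condition \eqref{convexPsi} holds for a small fixed $\eta$. Condition \eqref{assPsi} holds on an interval centred at $t_*$, of length independent of $T$ and $T_0$. By the decay of $F$, the integral in Proposition \ref{propbarrier} tends to zero as $T_0\to\infty$. So $\supp m(t_*)\subset\Omega_\delta$ if $T_0$ is large, and Theorem \ref{thmreg} applies.
\end{proof}

\appendix
\section{The linearized problem}\label{applin}

We use the notation of Section \ref{secreg}. For a diffeomorphism $Y:\overline\Omega\to\overline E$, let $A(Y)=\det\nabla Y\,(\nabla Y)^{-1}(\nabla Y)^{-T}$. A function $u$ is harmonic in $E$ if and only if $\di(A(Y)\nabla(u\circ Y))=0$. The flux measure of $\nabla u$ on $\partial E$ pulls back to $A(Y)\nabla(u\circ Y)\cdot\nu\,dy$. For $y\in\Gamma$ we also have
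\begin{equation}\label{Kpull}
(K*\chi_E)(Y(y))=\int_\Omega K\big(Y(y)-Y(x')\big)\det\nabla Y(x')\,dx' .
\end{equation}
If $Y$ is bi-Lipschitz and $Y_1,\dots,Y_j$ are Lipschitz, then \eqref{assK} gives
\begin{equation}\label{Kder}
\big|D^jK\big(Y(x)-Y(x')\big)\big[Y_1(x)-Y_1(x'),\dots,Y_j(x)-Y_j(x')\big]\big|\le C_j|x-x'|^{-\beta}\prod_i\mathrm{Lip}(Y_i).
\end{equation}
The same formulas hold for $\nabla K$, with the exponent $\beta+1<d$.

\begin{proof}[Proof of Proposition \ref{proplin} (i)]
By Schauder theory, if $A$ is close to the identity in $C^{3,1/2}(\overline\Omega)$, then
\[
u\mapsto\big(\di(A\nabla u),\,A\nabla u\cdot\nu\big)
\]
is an isomorphism from $C^{4,1/2}(\overline\Omega)/\R$ onto the space of pairs $(f_1,f_2)\in C^{2,1/2}(\overline\Omega)\times C^{3,1/2}(\Gamma)$ with $\int_\Omega f_1=\int_\Gamma f_2$. It depends linearly on $A$. For $A=A(\Phi_h)$ it maps $\phi_h\circ\Phi_h$ to $(0,\partial_th)$. So, at each time, $\phi_h\circ\Phi_h$ is a smooth function of $(h,\partial_th)\in C^{4,1/2}\times C^{3,1/2}$, with bounded derivatives. Differentiating up to four times in $t$, we obtain the bounds on $\phi_h$ stated after \eqref{neumann}, and the smooth dependence on $h\in C^{10}$ of the local terms of $\cR[h]$. The nonlocal term depends smoothly on $\Phi_h\in C^1$, with bounded derivatives, by \eqref{Kpull} and \eqref{Kder}.
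\end{proof}

\begin{proof}[Proof of Proposition \ref{proplin} (ii)]
We drop the subscript $h$ from $\phi$, $q$, $E$ and $\Phi$.

{\bf Step 1: the linearization.} This computation is classical for water waves, see e.g.\ \cite{lannes}. In the coordinates $(y,z)$ write $\nabla\phi=(b^y,b^z)$, so that $\di_\Gamma b^y+\partial_zb^z=0$ in $\overline E\cap\cC$. Let
\[
\tau=b^y(x_h),\qquad g=-\partial_zq(x_h)\ge c .
\]
The boundary condition in \eqref{neumann} reads $\partial_th+b^y\cdot\nabla_\Gamma h=b^z$ at $x_h$. Let $\psi$ be the derivative of $\phi$ with respect to $h$ in the direction $k$, at a fixed point of space. Differentiate \eqref{neumann}, and note that $\partial_zb^y\cdot\nabla_\Gamma h-\partial_zb^z=\di_\Gamma\tau$ at $x_h$. We get
\begin{equation}\label{linkin}
\Delta\psi=0\ \text{ in }E(t),\qquad\nabla\psi\cdot\nabla(z-h)=\partial_tk+\di_\Gamma(k\tau)\ \text{ at }x_h .
\end{equation}
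The left side of the last equation is the density of the flux of $\nabla\psi$ with respect to $dy$. The boundary condition for $\phi$ also gives $(\partial_t\psi+\nabla\phi\cdot\nabla\psi)(x_h)=(\partial_t+\tau\cdot\nabla_\Gamma)[\psi(x_h)]$. Hence, up to a function of $t$,
\begin{equation}\label{linber}
\cR'[h]k=(\partial_t+\tau\cdot\nabla_\Gamma)[\psi(x_h)]-gk+\int_\Gamma K\big(x_h(y)-x_h(y')\big)k(y')\,dy' .
\end{equation}

{\bf Step 2: the coefficients.} We call a function \emph{$\lambda$-regular} if its derivatives of order $j$ are bounded by $C_j\lambda^j$ for every $j\ge0$, and we allow values in a Banach space. This property is preserved by products, by smooth maps with bounded derivatives, and by inversion of uniformly invertible operators.

Let $G_\theta$ be any composition of finitely many flows of fixed smooth vector fields on $\overline\Omega$ tangent to $\Gamma$, where $\theta$ is the small vector of their times. Every tangential derivative is a combination of derivatives in $\theta$. So a function $f$ on $I\times\Gamma$ is $\lambda$-regular if and only if $(t,\theta)\mapsto f(t,G_\theta(\cdot))\in C^0(\Gamma)$ is $\lambda$-regular for all such families.

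Let $\Phi^\theta=\Phi\circ G_\theta$. The function $\phi\circ\Phi^\theta$ solves the Neumann problem with matrix $A(\Phi^\theta)$ and with the pull-back of $\partial_th\,dy$ as datum. These data and their first time derivatives are $\lambda$-regular in $(t,\theta)$, with values in $C^{3,1/2}$. By the proof of (i), $\phi\circ\Phi^\theta$ and its time derivative are $\lambda$-regular with values in $C^{4,1/2}(\overline\Omega)/\R$. By \eqref{Kpull} and \eqref{Kder} with $Y=\Phi^\theta$, the values at $x_h$ of $K*\chi_E$ and $\nabla K*\chi_E$ are $\lambda$-regular as well. It follows that $\tau$, $\nabla_\Gamma\tau$, $g$ and $\cR[h]$ are $\lambda$-regular on $I\times\Gamma$.

{\bf Step 3: removal of the transport terms.} Let $Z_t$ be the flow on $\overline\Omega$ of the field $(\zeta(z)\tau(t,y),0)$, with $Z_{t_0}=\mathrm{id}$. Let $\jmath_t$ be its Jacobian on $\Gamma$. Differentiate the equation of the flow and use Gronwall's lemma. By induction, the derivatives of order $j\ge1$ in $(t,x)$ of $Z_t$ and of its inverse are bounded by $C_j\lambda^{j-1}$. So composition with these maps preserves $\lambda$-regularity. The maps $Y_t=\Phi(t)\circ Z_t$ are uniformly bi-Lipschitz, and $\nabla Y$ is $\lambda$-regular.

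Let $L^2_0$ and $H_0^{-1/2}$ be the spaces of functions and distributions on $\Gamma$ with zero mean. Let $\cN_t:H_0^{-1/2}\to H^{1/2}/\R$ be the Neumann-to-Dirichlet operator of the matrix $A(Y_t)$, and let
\[
\cB_t\kappa(y)=\frac{g\circ Z_t}{\jmath_t}\,\kappa(y)-\int_\Gamma K\big(Y_t(y)-Y_t(y')\big)\kappa(y')\,dy' .
\]
Take $\kappa=\jmath_t\,(k\circ Z_t)$ as the unknown. Then \eqref{linkin} says that $\psi\circ Y_t=\cN_t\partial_t\kappa$ on $\Gamma$. By \eqref{linber}, the equation $\cR'[h]k=-\cR[h]$ becomes
\begin{equation}\label{ode}
-\partial_t(\cN_t\partial_t\kappa)+\cB_t\kappa=f:=\cR[h]\circ Z_t\qquad\text{up to functions of }t .
\end{equation}
The values $\kappa(t_0)$ and $\kappa(t_1)$ are prescribed. They are $\lambda$-regular, and so is $f$.

{\bf Step 4: existence.} Let $\cH=L^2(I;L_0^2)\cap H^1(I;H_0^{-1/2})$. We have $\langle\cN_t\kappa,\kappa\rangle\ge c\|\kappa\|^2_{H^{-1/2}}$. The operator $\cB_t$ is bounded on $L^2$, since $\beta<d-1$. In the splitting \eqref{split}, $K_\varrho$ contributes an operator of norm at most $C\varrho^{d-1-\beta}$ on $L^2$, and $K^\varrho$ contributes a bounded form on $H^{-1/2}$. Hence
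\[
\langle\cB_t\kappa,\kappa\rangle\ge c\|\kappa\|_{L^2}^2-C\|\kappa\|_{H^{-1/2}}^2 .
\]
These constants use only the $C^{10}$ bound on $h$. If $\ell$ is small, the Poincar\'e inequality in time shows that the bilinear form of \eqref{ode} is coercive on the elements of $\cH$ which vanish at $t_0$ and $t_1$. Subtract the affine interpolation of the boundary values and apply the Lax--Milgram theorem. We obtain a unique solution $\kappa\in\cH$, and the $L^2$ estimate of the statement.

{\bf Step 5: regularity.} Let $\kappa^\theta dy$ be the pull-back of $\kappa\,dy$ by $G_\theta$. It solves the pulled-back problem, whose operators $\cN^\theta_t$ and $\cB_t^\theta$ are built from $Y_t\circ G_\theta$. The operator $\cN^\theta_t$ depends smoothly on $A(Y_t\circ G_\theta)\in L^\infty$, and the kernel of $\cB^\theta_t$ is controlled by \eqref{Kder}. So $\cN^\theta_t$, its inverse and $\cB_t^\theta$ are $\lambda$-regular in $(t,\theta)$, in operator norm. It follows that $\theta\mapsto\kappa^\theta\in\cH$ is smooth and $\lambda$-regular. In particular the estimate
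\begin{equation}\label{Si}
\|\partial_t^i\partial_\theta^j\kappa^\theta\|_{L^2(I;H^{-1/2})}\le C_{ij}\lambda^{i+j}\qquad\text{for all }j\text{ and all families }G_\theta
\end{equation}
holds for $i=0,1$.

Suppose that \eqref{Si} holds up to order $i+1$. Adding one flow to the family produces one tangential derivative, at the cost of a factor $\lambda$. So $\partial_t^{i'}\partial_\theta^j\kappa^\theta$ is bounded in $L^2(I;L^2)$ by $C\lambda^{i'+j+1}$ for $i'\le i$. Then $\partial_t^i\partial_\theta^j(\cB^\theta\kappa^\theta)$ is bounded in the same space by $C\lambda^{i+j+1}$. Since $\cB^\theta\kappa^\theta=(\cB\kappa)\circ G_\theta$, one more flow bounds it in $L^2(I;H^1)$ by $C\lambda^{i+j+2}$. Now \eqref{ode}, written as
\[
\partial_t^2\kappa^\theta=(\cN^\theta)^{-1}\big(\cB^\theta\kappa^\theta-f\circ G_\theta-(\partial_t\cN^\theta)\,\partial_t\kappa^\theta\big),
\]
gives \eqref{Si} at order $i+2$. Therefore $\|\kappa\|_{H^j(I\times\Gamma)}\le C_j\lambda^{j+1}$ for all $j$. By the Sobolev embedding and Step 3, $\|k\|_{C^j}\le C_j\lambda^{j+d+1}$.
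\end{proof}

\end{document}
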